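\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{fact}[definition]{Fact}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\ov}{\overline}
\newcommand{\seq}{\subseteq}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\Del}{\Delta}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\footskip30pt


\title{Powers of ideals and non-finitely generated projective modules
over integral group rings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, free of $K$-theory and of Roseblade's theorem,
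of the result of Linnell, Puninski and Smith that a
polycyclic-by-finite group $G$ is polycyclic exactly when all
non-finitely generated projective $\Z G$-modules are free.
\end{abstract}

\maketitle

\pagestyle{plain}

\section{Introduction}

Large projective modules over a noetherian ring tend to be free, and
the obstructions come from two-sided ideals. For instance, by Bass
\cite{Bass}, a countably generated projective module is free as soon
as it stays non-finitely generated modulo every proper ideal. In the
opposite direction, Whitehead \cite{Whi} showed that every idempotent
ideal is the trace of a projective module.

For the integral group ring of a finite group $G$ the outcome depends
on solubility. If $G$ is soluble, then non-finitely generated
projective $\Z G$-modules are free by Swan \cite{Swan}, and $\Z G$ has
no nontrivial idempotent ideals by Roggenkamp \cite{Rog}. If $G$ is not
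soluble, both statements fail, as was shown by Akasaki \cite{Aka1,Aka2}
and Linnell \cite{Lin}. Smith \cite{Smi} carried the positive results
over to polycyclic groups. P\v{r}\'{\i}hoda \cite{Pri} later developed
a general theory which covers finite groups, and \cite{AHP} extends it
to noetherian PI rings.

Linnell, Puninski and Smith \cite{LPS} settled the case of a
polycyclic-by-finite group $G$: either $G$ is polycyclic, and all
non-finitely generated projective $\Z G$-modules are free, or some
nonzero projective $\Z G$-module has no nonzero finitely generated
direct summand. Their proof of the second alternative uses Moody's
induction theorem, L\"uck's results on the Hattori--Stallings map,
conjugacy separability, and a freeness criterion for stably free
modules. For the first they use either the theorem of Roggenkamp and
Smith's theory of shallow rings, or the theorem of Swan and universal
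localization. Both halves depend on Roseblade's theorem \cite{Ros} that
the simple factor rings of $\Z G$ are finite.

In this paper we prove their theorem (see Theorem~\ref{last}) without
any of these tools. Our device is the projection
$\pi_H\colon \Z G\to \Z H$ onto a subgroup $H$. To show that the
repeated intersection of powers takes an ideal $I$ to zero, it is
enough to do this for $\pi_H(I)$, and $H$ may be chosen freely. Passing
to a normal subgroup with cyclic factor, we deal with the kernels of
integral representations (Lemma~\ref{lattice}). This lemma and a
character computation replace the $K$-theory. Passing to a minimal
subgroup on which $I$ stays proper, we arrive at a finite simple ring
(Lemma~\ref{finite}). This replaces Roseblade's theorem.

Besides standard properties of polycyclic groups, we quote three
textbook results: Kaplansky's theorem on projective modules, Hall's
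theorem that the group rings in question are noetherian, and the
Fong--Swan theorem on lifting simple modules of finite soluble groups.
The forms of the theorems of Bass and Whitehead, and of Hall's
Nullstellensatz, that we need have short proofs, which are included. The
finite case of the theorem is not assumed.

The overall plan, with Bass's theorem for one implication and
Whitehead's for the other, is that of \cite{Aka2,LPS}, and iterated
powers of ideals come from Smith's work (see \cite[\S 6]{LPS}). The
Fong--Swan theorem goes back to \cite{Swan}. Projections onto subgroups
are a standard tool (see \cite{Pas}), and Lemma~\ref{finite} is an
ideal-theoretic form of Clifford's reduction to primitive
representations; for Clifford theory of polycyclic groups see
\cite{FS,Lor}. We do not reprove the auxiliary result of \cite{LPS}
that nonzero finitely generated projective $\Z G$-modules are
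generators, because the weaker Proposition~\ref{coinv} is sufficient.

\section{Projective modules}

Rings have a unity, modules are right modules, and ideals are two-sided
unless a side is named. A noetherian ring is noetherian on both sides.

\begin{fact}\cite{Kap}\label{sum}
A projective module over any ring decomposes into a direct sum of
countably generated modules.
\end{fact}

For an ideal $I$ put $I^{\infty}=\bigcap_{k\geq 1} I^k$. We call $I$
\emph{evanescent}, if the sequence
$I,\ I^{\infty},\ (I^{\infty})^{\infty},\ \dots$ reaches zero after
finitely many steps. Clearly an ideal contained in an evanescent ideal
is evanescent, and $I$ is evanescent whenever $I^{\infty}$ is.

The following lemma is a variant of a criterion of Smith (see
\cite[\S 6]{LPS}).

\begin{lemma}\label{fg}
Let $I$ be an evanescent ideal of a ring $R$, and let $P$ be a
projective $R$-module. If $P/PI$ is finitely generated, then so is $P$.
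If $P/PI=0$, then $P=0$.
\end{lemma}
\begin{proof}
Let $P=U+PI$, where $U$ is finitely generated. Then $P=U+PI^k$ for all
$k$. Embed $P$ in a free module $F$ with a retraction
$\rho\colon F\to P$, and let $F_0$ be spanned by the finitely many
basis elements that occur in $U$. For $x\in P$, the coordinates of $x$
outside $F_0$ lie in every $I^k$. Thus $P\seq F_0+FI^{\infty}$, and
applying $\rho$ we get $P=\rho(F_0)+PI^{\infty}$. Here $\rho(F_0)$ is
finitely generated, and it is zero if $U=0$. Now repeat the argument
with $I^{\infty}$ in place of $I$, until the ideal becomes zero.
\end{proof}

The next two lemmas are special cases of the theorems of Bass and
Whitehead.

\begin{lemma}\cite{Bass}\label{big}
Let $P$ be a countably generated projective module over a noetherian
ring $R$. If $P/PI$ is not finitely generated for any proper ideal $I$,
then $P$ is free.
\end{lemma}
\begin{proof}
Let $P$ be a direct summand of $F=R^{(\omega)}$. For $x\in F$ let
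$o(x)$ be the left ideal generated by the coordinates of $x$. Let $P_n$
be the submodule of elements of $P$ whose first $n$ coordinates vanish.

Given $m$, choose $x\in P_m$ with $o(x)$ maximal, and $n\geq m$ such
that $x$ is supported on the first $n$ coordinates. If $y\in P_n$, then
$o(x+y)=o(x)+o(y)$, hence $o(y)\seq o(x)$. Thus $o(x)$ contains
$I=\sum_{y\in P_n}o(y)$, which is a two-sided ideal. Now
$P_n\seq P\cap FI=PI$, and $P/P_n$ embeds in $R^n$. So $P/PI$ is
finitely generated, whence $o(x)=I=R$.

Therefore we can find $x_1,x_2,\ldots\in P$ with disjoint supports and
$o(x_j)=R$. Choose $\lambda_j\colon F\to R$ that depends only on the
coordinates in the support of $x_j$ and sends $x_j$ to $1$. The map
$(\lambda_j)_j\colon P\to R^{(\omega)}$ is onto, so
$P\cong P'\oplus R^{(\omega)}$ with $P'$ countably generated
projective. By Eilenberg's swindle this module is isomorphic to
$R^{(\omega)}$.
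\end{proof}

\begin{lemma}\cite{Whi}\label{Whi}
Let $I=Ra_1+\dots+Ra_m$ be a nonzero idempotent ideal of a ring $R$.
Then $P=PI$ for some nonzero projective $R$-module $P$.
\end{lemma}
\begin{proof}
Let $P$ be the direct limit of $R\to R^m\to R^{m^2}\to\cdots$, where
each arrow is a direct sum of copies of $r\mapsto(a_1r,\dots,a_mr)$.
Since $a_i\in I$, we have $P=PI$.

For any module $M$, the group $\Hom(P,M)$ is the inverse limit of the
groups $M^{m^k}$, along direct sums of copies of
$(y_1,\dots,y_m)\mapsto\sum y_ia_i$. This map sends both $M^m$ and
$(MI)^m$ onto $MI$, because $I^2=I$. Thus the inverse system satisfies
the Mittag-Leffler condition for every $M$, and its limit maps onto
$MI$. The first property shows that $\Hom(P,-)$ is exact, so $P$ is
projective. The second, for $M=R$, shows that $P\neq 0$.
\end{proof}

\section{Groups}

A group is \emph{polycyclic}, if it has a finite subnormal series with
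cyclic factors. After a refinement, each factor is either infinite or
of prime order. A group is \emph{polycyclic-by-finite}, if it has a
polycyclic normal subgroup of finite index.

\begin{fact}(see \cite[\S 5.4]{Rob})\label{groups}
Subgroups and factor groups of polycyclic groups are polycyclic, hence
finitely generated. An infinite polycyclic group has an infinite
abelian normal subgroup.
\end{fact}

We write $G^{(n)}$ for the $n$th term of the derived series of $G$. The
following lemma is also in \cite{LPS}, with a different proof.

\begin{lemma}\label{perfect}
If a polycyclic-by-finite group $G$ is not polycyclic, then it has a
nontrivial normal subgroup $H$ with $H=[H,H]$.
\end{lemma}
\begin{proof}
Let $N$ be a polycyclic normal subgroup of finite index $m$ and derived
length $d$. Every soluble factor group of $G$ has derived length at
most $d+m$. Applying this to $G/G^{(d+m+1)}$, we see that $H=G^{(d+m)}$
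equals $[H,H]$. If $H$ were trivial, then the finite group $G/N$ would
be soluble, and $G$ would be polycyclic.
\end{proof}

\section{Integral group rings}

The \emph{augmentation ideal} $\Del(G)$ is the kernel of the ring
homomorphism $\Z G\to\Z$ sending every $g\in G$ to $1$. Recall that
$\Del(G)/\Del(G)^2\cong G/[G,G]$. If $N$ is normal in $G$, then
$\Del(N)\Z G=\Z G\Del(N)$ is the kernel of $\Z G\to\Z(G/N)$.

\begin{fact}\cite{Hall1}\label{noet}
The group ring of a polycyclic-by-finite group over a commutative
noetherian ring is noetherian.
\end{fact}

For a subgroup $H$ of $G$, let $\pi_H\colon\Z G\to\Z H$ be the map that
deletes all terms outside $H$. It is a homomorphism of
$\Z H$-bimodules, so it takes ideals of $\Z G$ to ideals of $\Z H$.

\begin{lemma}\label{proj}
Let $H$ be a subgroup of a group $G$, and let $I$ be an ideal of
$\Z G$. If $\pi_H(I)$ is evanescent, then $I$ is evanescent.
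\end{lemma}
\begin{proof}
Every $x\in\Z G$ equals $\sum_t t\,\pi_H(t^{-1}x)$, where $t$ runs over
representatives of the cosets $tH$. Hence $J\seq\Z G\,\pi_H(J)$ for
every ideal $J$, and in particular $\pi_H(J)=0$ implies $J=0$.
Furthermore $J^{k+1}\seq J^k\pi_H(J)$, so by induction
$\pi_H(J^k)\seq\pi_H(J)^k$. Thus
$\pi_H(J^{\infty})\seq\pi_H(J)^{\infty}$, and it remains to apply this
to $J=I, I^{\infty},\dots$ in turn.
\end{proof}

Both implications of the theorem rest on the next lemma.

\begin{lemma}\label{lattice}
Let $G$ be a polycyclic group, and let $S$ be a nonzero ring whose
additive group is free abelian. Then the kernel $J$ of any ring
homomorphism $\phi\colon\Z G\to S$ is evanescent.
\end{lemma}
\begin{proof}
We use induction on the length of a subnormal series whose factors are
infinite cyclic or of prime order. If $G$ is trivial, then $J=0$.
Otherwise let $C=G/N$ be the top factor. Note that
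$\Del(C)^{\infty}=0$. Indeed, if $C$ is infinite, then $\Del(C)$ is the
ideal $(t-1)$ of $\Z[t,t^{-1}]$, and if $C$ has prime order $q$, then
$\Del(C)^q\seq q\,\Z C$.

Consider the ring homomorphism
$$
\psi\colon\Z G\to S\otimes_{\Z}\Z C,\qquad g\mapsto\phi(g)\otimes gN .
$$
Composing $\psi$ with the augmentation of $\Z C$ gives $\phi$, so
$\psi(J)\seq S\otimes\Del(C)$. Since $S$ has a $\Z$-basis, we obtain
$\psi(J^{\infty})\seq\bigcap_k \bigl(S\otimes\Del(C)^k\bigr)=0$. But the
coefficient of the identity of $C$ in $\psi(x)$ is $\phi(\pi_N(x))$.
Therefore $\pi_N(J^{\infty})$ lies in the kernel of $\phi|_{\Z N}$,
which is evanescent by induction. By Lemma~\ref{proj}, $J^{\infty}$ is
evanescent, and hence so is $J$.
\end{proof}

We also need a form of Hall's Nullstellensatz. The proof is by his
method of generic freeness.

\begin{lemma}\cite{Hall2}\label{Hall}
Let $G$ be a polycyclic group, and let $S$ be a simple factor ring of
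$\Z G$. Then the centre of $S$ is an algebraic extension of a finite
field.
\end{lemma}
\begin{proof}
We claim that, if $D$ is a principal ideal domain and $V$ is a finitely
generated $DG$-module, then $V[1/d]$ is free over $D[1/d]$ for some
$0\neq d\in D$. This is clear for trivial $G$. By induction we may
assume it for a normal subgroup $N$ with $G=N\langle t\rangle$. Write
$V=\sum_{i\in\Z}Ut^i$, where $U$ is a finitely generated
$DN$-submodule. Put $U_k=U+Ut+\dots+Ut^k$ and $W=\bigcup_kU_k$. Then $V$
is the union of the chain
$$
0\seq U_0\seq U_1\seq\dots\seq W\seq Wt^{-1}\seq Wt^{-2}\seq\cdots .
$$
Up to $D$-isomorphism its factors are $U/(U\cap Wt)$ and the modules
$U/\bigl(U\cap\sum_{i=1}^kUt^{-i}\bigr)$, $k\geq 0$. Since $U$ is a
noetherian $DN$-module, this list is finite. So a single $d$ makes all
the factors free, and the claim follows.

The centre of $S$ is a field. If the lemma fails, it contains a copy
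$D$ of $\Z$ or $\F_p[x]$. As $S$ is a cyclic $DG$-module, $S=S[1/d]$ is
free over $D[1/d]$ for some $d$. Then $Sq\neq S$ for a prime element
$q\in D$ not dividing $d$, although $q$ is invertible in $S$.
\end{proof}

Finally we recall the Fong--Swan theorem.

\begin{fact}(see \cite[Thm.~38]{Ser})\label{FS}
Let $F$ be a finite soluble group and $p$ a prime. There is a discrete
valuation ring $\cO$ of characteristic zero, with residue field
$k=\cO/\fm$ of characteristic $p$, such that every simple $kF$-module is
isomorphic to $L/L\fm$ for some $\cO F$-module $L$ that is free of
finite rank over $\cO$.
\end{fact}

\section{One implication}

For finite groups the following proposition is due to Swan
\cite{Swan0}, and the character computation in its proof is classical.

\begin{prop}\label{coinv}
Let $G$ be a polycyclic-by-finite group, and let $Q$ be a nonzero
finitely generated projective $\Z G$-module. Then $Q\neq Q\Del(G)$.
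\end{prop}
\begin{proof}
Let $N$ be a polycyclic normal subgroup such that $F=G/N$ is finite.
The ideal $\Del(N)$ of $\Z N$ is evanescent by Lemma~\ref{lattice}, and
$Q$ is projective over $\Z N$. By Lemma~\ref{fg}, the finitely
generated projective $\Z F$-module $\ov Q=Q/Q\Del(N)$ is nonzero. Let
$\chi$ be the character of $\ov Q\otimes_{\Z}\C$, so that $\chi(1)>0$.

Let $g\in F$ have order $n>1$. The commutative ring
$\Z\langle g\rangle$ has no idempotents except $0$ and $1$, because the
rank of multiplication by an idempotent equals its trace, and all
traces are multiples of $n$. Hence the projective
$\Z\langle g\rangle$-module $\ov Q$ has constant rank. It follows that
$\ov Q\otimes\C$ is free over $\C\langle g\rangle\cong\C^n$, so
$\chi(g)=0$.

Thus the trivial representation occurs in $\ov Q\otimes\C$ with
multiplicity $\chi(1)/|F|>0$, and
$Q/Q\Del(G)\cong\ov Q/\ov Q\Del(F)$ is nonzero.
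\end{proof}

\begin{theorem}\label{main}
If a polycyclic-by-finite group $G$ is not polycyclic, then some nonzero
projective $\Z G$-module has no nonzero finitely generated direct
summand.
\end{theorem}
\begin{proof}
Take $H$ as in Lemma~\ref{perfect}. Then $\Del(H)=\Del(H)^2$, so
$I=\Del(H)\Z G$ is a nonzero idempotent ideal contained in $\Del(G)$. By
Fact~\ref{noet} and Lemma~\ref{Whi}, there is a projective module
$P\neq 0$ with $P=PI$. Every direct summand $Q$ of $P$ satisfies
$Q=Q\Del(G)$, and Proposition~\ref{coinv} applies.
\end{proof}

\section{The other implication}

The aim of this section is the following proposition.

\begin{prop}\label{other}
If $G$ is polycyclic, then each projective $\Z G$-module is finitely
generated or free.
\end{prop}

We begin with the substitute for Roseblade's theorem. It is much easier
than that theorem, since the subgroup is allowed to have infinite
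index.

\begin{lemma}\label{finite}
Let $G$ be a polycyclic group, and let $I$ be a proper ideal of $\Z G$.
Then there are a subgroup $H$ and a maximal ideal $M$ of $\Z H$ such
that $\pi_H(I)\seq M$ and $\Z H/M$ is finite.
\end{lemma}
\begin{proof}
Consider the subgroups $H$ with $1\notin\pi_H(I)$; one of them is $G$.
Since elements of $I$ have finite support, this family is closed under
intersections of chains. By Zorn's lemma it has a minimal member $H$.
Let $M$ be a maximal ideal of $\Z H$ containing $\pi_H(I)$, and let
$\ov H$ be the image of $H$ in the simple ring $S=\Z H/M$. If $K$ is a
proper subgroup of $H$, then $1\in\pi_K(I)\seq\pi_K(M)$. Hence $S$
satisfies a relation
\begin{equation}\label{rel}
1=n_1\bar g_1+\dots+n_r\bar g_r,\qquad n_i\in\Z,\quad g_i\in H\setminus K .
\end{equation}

We show that every abelian normal subgroup $A$ of $\ov H$ is central in
$S$. The subring $B$ spanned by $A$ is commutative and noetherian, and
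$H$ acts on it by $b^g=\bar g^{-1}b\bar g$. Fix a prime ideal $\fp$ of
$B$, and let $K$ be the stabilizer in $H$ of the map $B\to B/\fp$:
$$
K=\{g\in H\mid b-b^g\in\fp\ \text{ for all } b\in B\}.
$$
Suppose that $K\neq H$. Take a relation (\ref{rel}), and choose
$b_i\in B$ such that $c_i=b_i-b_i^{g_i}\notin\fp$. As in Artin's proof
of the independence of characters, we eliminate the $\bar g_i$ one by
one, using the additive maps
$$
D_i\colon S\to S,\qquad D_i(s)=b_is-s\,b_i^{g_i}.
$$
They commute with each other, because $B$ is commutative. Moreover
$D_i(\bar g_i)=0$, and $D_i$ acts on $B$ as multiplication by $c_i$.
Applying $D_1\cdots D_r$ to (\ref{rel}) gives $c_1\cdots c_r=0$, which
is impossible, since $\fp$ is prime.

Thus $K=H$ for every $\fp$, that is, all differences $b-b^g$ lie in the
nilradical $\fn$ of $B$. As $\fn$ is nilpotent and $H$-invariant,
$\fn S=S\fn$ is a nilpotent ideal of the simple ring $S$. So $\fn=0$,
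and $A$ is central.

By Lemma~\ref{Hall}, central units of $S$ have finite order, so the
finitely generated abelian group $A$ is finite. Now Fact~\ref{groups}
shows that $\ov H$ is finite. Since $S$ is spanned by $\ov H$ and has
positive characteristic (Lemma~\ref{Hall} again), $S$ is finite.
\end{proof}

The next statement is a version of \cite[Lemma~6.5]{LPS} that needs no
transfinite powers. It contains the theorems of Roggenkamp and Smith on
idempotent ideals, since an idempotent evanescent ideal is zero.

\begin{prop}\label{evan}
If $G$ is polycyclic, then every proper ideal $I$ of $\Z G$ is
evanescent.
\end{prop}
\begin{proof}
Take $H$ and $M$ as in Lemma~\ref{finite}. By Lemma~\ref{proj} it
suffices to show that $M$ is evanescent. The finite simple ring
$S=\Z H/M$ has prime characteristic $p$, and the image $F$ of $H$ in $S$
is a finite soluble group. Let $\cO$, $\fm$ and $k$ be as in
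Fact~\ref{FS}. A simple module over $S\otimes_{\F_p}k$ is a simple
$kF$-module, so it has the form $L/L\fm$.

Regard $L$ as a $\Z H$-module. Then $LM\seq L\fm$, hence
$LM^n\seq L\fm^n$ for all $n$, and $LM^{\infty}=0$. The ring of
operators that $\Z H$ induces on $L$ is nonzero, torsion-free and
spanned by the image of $F$, so its additive group is free abelian. By
Lemma~\ref{lattice} the annihilator of $L$ in $\Z H$ is evanescent. It
contains $M^{\infty}$, therefore $M$ is evanescent.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{other}]
Let $P$ be projective and not finitely generated. By Fact~\ref{sum}, $P$
is a direct sum of nonzero countably generated modules. If there are
infinitely many of them, we group them into countably infinite
families. Thus we may assume that $P$ is countably generated. By
Proposition~\ref{evan} and Lemma~\ref{fg}, $P/PI$ is not finitely
generated for any proper ideal $I$. So $P$ is free by Fact~\ref{noet}
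and Lemma~\ref{big}.
\end{proof}

Putting the two implications together, we obtain the theorem of
Linnell, Puninski and Smith.

\begin{theorem}\label{last}
For a polycyclic-by-finite group $G$ the following conditions are
equivalent:

1) $G$ is not polycyclic;

2) some projective $\Z G$-module is neither finitely generated nor
free;

3) some nonzero projective $\Z G$-module has no nonzero finitely
generated direct summand.
\end{theorem}
\begin{proof}
1) $\Ra$ 3) is Theorem~\ref{main}. A module as in 3) is neither
finitely generated nor free, which gives 3) $\Ra$ 2). Finally,
2) $\Ra$ 1) is Proposition~\ref{other}.
\end{proof}

\end{document}
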